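# Common perpendiculars and equidistant hypersurfaces without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a finite volume totally geodesic submanifold of a finite volume hyperbolic manifold. Parkkonen and Paulin proved that the hypersurfaces equidistant from $C$ equidistribute, and found the asymptotic number of common perpendiculars between $C$ and a cusp neighbourhood. We give short, self-contained proofs of both theorems in full generality. Horoballs are viewed as vectors of the light cone, where increasing the length bound is a dilation that commutes with the fundamental group. The only dynamical input is an ergodicity lemma, which we prove. We use neither mixing nor spectral theory.

## 1. Introduction

Let $M$ be a complete connected hyperbolic manifold of finite volume and dimension $n\ge2$, and let $g^t$ be its geodesic flow. Put $\delta=n-1$ and $\omega_j=\operatorname{Vol}(\mathbb S^j)$, with $\omega_0=2$.

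Let $C$ be a complete immersed totally geodesic submanifold of finite volume and dimension $0\le k<n$. It need not be compact, connected or embedded. Its unit normal bundle $\nu^1C$ has a natural measure $dv$, of total mass $\omega_{n-k-1}\operatorname{Vol}(C)$.

**Theorem A (equidistribution).** *For $\psi\in L^1(\nu^1C)$ and $\varphi\in C_c(T^1M)$,*
$$
\lim_{t\to+\infty}\int_{\nu^1C}\psi(v)\,\varphi(g^tv)\,dv=\frac1{\operatorname{Vol}(T^1M)}\int_{\nu^1C}\psi\ \int_{T^1M}\varphi .
$$
*In particular, let $\Sigma$ be a nonempty union of components of $\nu^1C$. Then the normalised Riemannian measures of $g^t\Sigma$ and of $\Sigma(t)=\{\exp tv:v\in\Sigma\}$ converge vaguely to those of $T^1M$ and $M$ respectively.*

Let $\mathcal H$ be a cusp neighbourhood in $M$. Let $P(t)$ be the set of $v\in\nu^1C$ such that $g^\ell v$ is an inward unit normal of $\partial\mathcal H$ for some real $\ell\le t$. Then $\mathcal N(t)=\#P(t)$ is the number of common perpendiculars of $C$ and $\partial\mathcal H$ of algebraic length at most $t$, counted with multiplicity. Put
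$$
\kappa=\frac{\operatorname{Vol}(\mathcal H)}{\omega_{n-1}\operatorname{Vol}(M)}.
$$

**Theorem B (counting).** *The set $P(t)$ is finite, and for every bounded continuous $\psi$ on $\nu^1C$,*
$$
\lim_{t\to+\infty}e^{-\delta t}\sum_{v\in P(t)}\psi(v)=\kappa\int_{\nu^1C}\psi .
$$
*In particular,*
$$
\mathcal N(t)\sim\frac{\operatorname{Vol}(\mathbb S^{n-k-1})\operatorname{Vol}(\mathcal H)\operatorname{Vol}(C)}{\operatorname{Vol}(\mathbb S^{n-1})\operatorname{Vol}(M)}\;e^{(n-1)t}.
$$

For a finite family of cusp neighbourhoods, one adds the counts and the volumes. These statements therefore contain the main results of [PP1]: Theorems 1.1 and 1.2, their general forms 3.2 and 4.2, and the one-sided count, Corollary 4.8. Numbers refer to the April 2010 version. The orbifold count is treated at the end of §5.

### Previous proofs

The proof in [PP1] deduces equidistribution from mixing of the geodesic flow, following Margulis. It then counts by integrating a bump function around the inward normals of $\partial\mathcal H$. This step needs a lemma producing a true perpendicular near an approximate one, a near-orthogonality estimate in the Sasaki metric, and comparisons of volumes.

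The equidistribution statement also follows from the results of Duke–Rudnick–Sarnak [DRS] and Eskin–McMullen [EM], as explained in [PP2, §4]. The argument of [EM] rests on the Howe–Moore mixing theorem and the wavefront lemma. Oh and Shah [OS] extended equidistribution and orbit counting to infinite volume, again using mixing.

The most direct earlier proof of Theorem B that I know is that of [PP3]. It skips the equidistribution step, but uses mixing, skinning measures, dynamical thickenings and a quantitative lemma on the creation of perpendiculars. A separate computation identifies the constant. That method also gives variable curvature and, under further hypotheses, error terms. The present method gives neither.

### What is new

The theorems are known. The contribution is a proof that needs none of the tools just listed. Beyond the standard models of hyperbolic space, it uses only basic measure theory and the invariance of Haar and Liouville measure. Theorem B does not depend on Theorem A, and its constant comes from an exact identity.

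Several ingredients are borrowed.

- Identifying horoballs with light-cone vectors is classical; see [EP].
- Lemma 1 is the ergodicity of the horospherical foliation, due to Hedlund and Moore [Mo]. Its proof below is a metric form of Mautner's argument.
- Section 4 follows Mirzakhani's scheme [Mi]: limits of rescaled counting measures are identified by ergodicity, and the constant by averaging. See [AH] for the case of primitive vectors in $\mathbb Z^2$, and [V2] for related mean value arguments.
- Asymptotics like Proposition 3 are known through Eisenstein series or mixing [V1, V2, OS].
- The use of weak limits in §6 is akin to [Co].

To my knowledge, the following three steps are new in this problem.

1. Mirzakhani obtains absolute continuity because her orbit consists of integral points. A general lattice has no such structure. We use the disjointness of horoballs and a radial average instead.
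2. An exact double count, formula (6), reduces Theorem B to counting points in dilates of a bounded set. It handles the cusps of $C$ with no further argument.
3. Theorem A follows directly from the same ergodicity lemma.

## 2. The light cone

Give $\mathbb R^{n+1}$ the form $\langle z,z'\rangle=z_0z_0'-z_1z_1'-\dots-z_nz_n'$, and put
$$
X=\{x:\langle x,x\rangle=1,\ x_0>0\},\qquad L=\{w:\langle w,w\rangle=0,\ w_0>0\}.
$$
Then $X$ is hyperbolic space, and its isometry group $G$ acts linearly. Write $M=\Gamma\backslash X$. A unit tangent vector is a pair $(x,u)$ with $x\in X$, $\langle x,u\rangle=0$ and $\langle u,u\rangle=-1$. Its geodesic is $s\mapsto x\cosh s+u\sinh s$.

**Horoballs.** For $w\in L$, the function $\log\langle\,\cdot\,,w\rangle$ is a Busemann function. The map
$$
w\longmapsto H_w=\{x\in X:\langle x,w\rangle<1\}
$$
is an equivariant bijection from $L$ to the set of open horoballs. If $w,w'\in L$ are not proportional, then $r=\langle w,w'\rangle$ is positive, and
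$$
w=\sqrt{r/2}\,(x+u),\qquad w'=\sqrt{r/2}\,(x-u)\tag{1}
$$
for a unit tangent vector $(x,u)$. Indeed, take $x=(w+w')/\sqrt{2r}$ and $u=(w-w')/\sqrt{2r}$.

**Polar coordinates.** A $k$-dimensional totally geodesic subspace has the form $Y=X\cap V$, where $V$ is a linear subspace of dimension $k+1$. Let $S_Y$ be the unit sphere of $V^\perp$ for the Euclidean norm $|u|^2=-\langle u,u\rangle$. The unit normal bundle of $Y$ is $Y\times S_Y$, with measure $dv=dy\,du$.

Splitting along $V\oplus V^\perp$, we write each $w\in L\setminus V$ uniquely as
$$
w=\rho\,(y+u),\qquad \rho>0,\quad v=(y,u)\in Y\times S_Y .
$$
Since $\langle y\cosh s+u\sinh s,\,w\rangle=\rho e^{-s}$, we have, for $v=(y,u)\in Y\times S_Y$ and $w\in L$,
$$
g^\ell v\text{ is an inward unit normal of }\partial H_w\iff w=e^\ell(y+u).\tag{2}
$$
So $\log\rho$ is the algebraic length of the perpendicular from $Y$ to $\partial H_w$. When $Y=\{x\}$ is a point, the coordinates cover all of $L$, and $\rho=\langle x,w\rangle$.

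**The invariant measure.** Restrict Lebesgue measure to the shell $\{0<\langle z,z\rangle<2\varepsilon,\ z_0>0\}$, multiply by $\delta/\varepsilon$, and let $\varepsilon\to0$. This defines a smooth $G$-invariant measure $\lambda$ on $L$, for which $L\cap V$ is null.

In the coordinates $z=ay+\rho u$, Lebesgue measure is $a^k\rho^{n-k-1}\,da\,d\rho\,dy\,du$. The shell is $\rho<a<\sqrt{\rho^2+2\varepsilon}$, of width asymptotic to $\varepsilon/\rho$. Hence, for every $Y$,
$$
d\lambda=\delta\rho^{\delta-1}\,d\rho\,dv.\tag{3}
$$
In particular, the bounded set $B_x=\{w\in L:\langle x,w\rangle<1\}$ has measure $\omega_{n-1}$ for every $x\in X$.

## 3. Ergodicity

**Lemma 1.** *If $f:L\to\mathbb R$ is measurable and $f\circ\gamma=f$ almost everywhere for each $\gamma\in\Gamma$, then $f$ is constant almost everywhere.*

*Proof.* Replace $f$ by $\arctan f$ and modify it on a null set, so that it is bounded, Borel and exactly invariant. Since $M$ has finite volume, Haar measure induces a finite right-invariant measure $d\alpha$ on $\Gamma\backslash G$. Therefore
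$$
D(w,w')=\int_{\Gamma\backslash G}|f(\alpha w)-f(\alpha w')|\,d\alpha
$$
is a $G$-invariant pseudometric on $L$. The group $G$ is transitive on unit tangent vectors. So by (1) there is a function $\Phi$ on $(0,\infty)$ with $D(w,w')=\Phi(\langle w,w'\rangle)$ for all non-proportional $w,w'$.

Let $e=(1,1,0,\dots,0)$, and let $\beta_\theta\in G$ rotate the $(z_1,z_2)$-plane by $\theta$. Translation is continuous in $L^1(\Gamma\backslash G)$, so $\Phi(1-\cos\theta)=D(e,\beta_\theta e)\to0$ as $\theta\to0$. Thus $\Phi(r)\to0$ as $r\to0$.

Given any $w,w'\in L$, choose $w''\in L$ proportional to neither. The triangle inequality through $\varepsilon w''$ gives
$$
D(w,w')\le\Phi(\varepsilon\langle w,w''\rangle)+\Phi(\varepsilon\langle w',w''\rangle)\longrightarrow0\qquad(\varepsilon\to0).
$$
So $D=0$. By Fubini, some $\alpha\in G$ satisfies $f(\alpha w)=f(\alpha w')$ for almost every pair $(w,w')$. Hence $f$ is constant almost everywhere. ∎

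## 4. Counting horoballs

The lifts of $\mathcal H$ are pairwise disjoint horoballs $H_w$, where $w$ runs over an orbit $W=\Gamma w_0\subset L$. For $T\ge1$, define a $\Gamma$-invariant measure by
$$
\mu_T(E)=T^{-\delta}\,\#(W\cap TE).
$$
For $x\in X$ and a Borel set $A\subset S_x$, write $|A|$ for its spherical measure and $A^r$ for its open $r$-neighbourhood in $S_x$, for the chordal distance. Define the sector
$$
Q_x(A,R)=\{\rho(x+u):u\in A,\ 0<\rho<R\}.
$$

**Lemma 2.** *There is $K=K(n)$ such that, for all $x$, $A$ and $R\ge1$,*
$$
\#\big(W\cap Q_x(A,R)\big)\le K R^\delta\,|A^{1/R}| .
$$

*Proof.* Let $w=\rho(x+u)$ and $w'=\rho'(x+u')$ be distinct points of $W$ in the sector. Their horoballs are disjoint, so they are not proportional. Moreover $\langle w,w'\rangle\ge2$, since otherwise the base point in (1) would lie in both horoballs. Thus
$$
2\le\langle w,w'\rangle=\tfrac12\rho\rho'|u-u'|^2\le\tfrac12R^2|u-u'|^2 .
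$$
The open caps of radius $1/R$ around these directions are therefore disjoint. They lie in $A^{1/R}$, and each has measure at least $R^{-\delta}/K$ for a suitable $K(n)$. ∎

Taking $A=S_x$ gives a bound that is uniform in $x$:
$$
\mu_T(RB_x)\le K\omega_{n-1}R^\delta\qquad(RT\ge1).\tag{4}
$$

We also have an exact mean value. Let $\Gamma_0$ be the stabiliser of $w_0$. Since $w\in TB_x$ means $x\in H_{w/T}$, unfolding gives
$$
\int_M\mu_T(B_x)\,dx=T^{-\delta}\operatorname{Vol}(\Gamma_0\backslash H_{w_0/T})=\operatorname{Vol}(\mathcal H).\tag{5}
$$
For the last equality, use the upper half-space with $H_{w_0/T}=\{x_n>1/T\}$. There $\Gamma_0$ acts by horizontal Euclidean isometries, and $\int_{1/T}^\infty x_n^{-n}\,dx_n=T^\delta/\delta$.

**Proposition 3.** *As $T\to\infty$, $\mu_T\to\kappa\lambda$ vaguely on $L\cup\{0\}$. Consequently $\mu_T(f)\to\kappa\lambda(f)$ for every bounded Borel function $f$ of bounded support that is continuous $\lambda$-almost everywhere.*

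*Proof.* By (4), every sequence $T_j\to\infty$ has a subsequence along which $\mu_{T_j}$ converges vaguely. Let $\mu$ be such a limit. It is $\Gamma$-invariant, and it suffices to show that $\mu=\kappa\lambda$. Recall that $\mu(U)\le\liminf\mu_{T_j}(U)$ for open $U$. Applying this to $\{0\}\cup RB_x$ and letting $R\to0$ in (4) shows that $\mu(\{0\})=0$.

*Step 1: null sets of directions carry no mass.* Fix $x$, and let $A\subset S_x$ be compact. Lemma 2, applied to the open sector $Q_x(A^r,R)$, gives $\mu(Q_x(A,R))\le KR^\delta|A^{2r}|$ for all $r,R>0$. Letting $r\to0$, we get
$$
\mu(Q_x(A,R))\le KR^\delta|A| .
$$
By inner regularity this holds for all Borel $A$.

*Step 2: $\mu$ is a multiple of $\lambda$.* Average $\mu$ radially:
$$
\mu^\varepsilon(E)=\int_L\ \frac1\varepsilon\int_1^{1+\varepsilon}\mathbf 1_E(sw)\,ds\ d\mu(w).
$$
This measure is locally finite. It is $\Gamma$-invariant because dilations commute with $\Gamma$.

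Suppose $\lambda(E)=0$. By (3) and Fubini, $E$ meets the ray in almost every direction in a set of length zero. By Step 1, the inner integral vanishes for $\mu$-almost every $w$, so $\mu^\varepsilon(E)=0$.

Thus $\mu^\varepsilon$ has a density with respect to $\lambda$, and this density is constant by Lemma 1. Since $\mu^\varepsilon\to\mu$ vaguely as $\varepsilon\to0$, we get $\mu=c\lambda$ for some $c\ge0$.

*Step 3: the constant.* Each $B_x$ is bounded and has null boundary, so $\mu_{T_j}(B_x)\to c\,\omega_{n-1}$ for every $x$. By (4), dominated convergence applies in (5). It gives $c\,\omega_{n-1}\operatorname{Vol}(M)=\operatorname{Vol}(\mathcal H)$, that is, $c=\kappa$.

The last assertion is the portmanteau theorem. ∎

## 5. Proof of Theorem B

By linearity, assume $0\le\psi\le1$. Suppose first that $C$ is connected. Then $C=\Delta\backslash Y$, where $Y=X\cap V$ and $\Delta\le\Gamma$ acts freely on $Y$. Lift $\psi$ to $Y\times S_Y$. Let $b$ be the volume of a unit ball in $Y$, with $b=1$ if $k=0$.

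For $p\in Y$, define a function on $L$ by
$$
\psi_p(w)=\begin{cases}\psi(y,u)&\text{if }w=\rho(y+u)\text{ with }\rho\le1\text{ and }d(y,p)\le1,\\ 0&\text{otherwise.}\end{cases}
$$
It is continuous off the null set $(L\cap V)\cup\{\rho=1\}\cup\{d(y,p)=1\}$. It vanishes outside $2B_p$, because $\langle p,w\rangle=\rho\cosh d(y,p)$ and $\cosh1<2$.

The function $(p,w)\mapsto\psi_p(w)$ is invariant under the diagonal action of $\Delta$ on $Y\times(L\setminus V)$. A fundamental domain for this action is obtained by restricting either variable to a fundamental domain. Integrating over each of the two, we find, for every $\Delta$-invariant Radon measure $m$ on $L$,
$$
\int_{\Delta\backslash\{w\in L\setminus V\,:\,\rho\le1\}}\psi(y,u)\,dm(w)=\frac1b\int_C m(\psi_p)\,dp.\tag{6}
$$

Put $T=e^t$. No two points of $W$ are proportional. So by (2), the map $w\mapsto(y,u)$ induces a bijection from $\Delta\backslash\{w\in W\setminus V:\rho\le T\}$ onto $P(t)$. Apply (6) to $m=\mu_T$, and then to $m=\lambda$ using (3):
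$$
e^{-\delta t}\sum_{v\in P(t)}\psi(v)=\frac1b\int_C\mu_T(\psi_p)\,dp,\qquad\quad
\int_{\nu^1C}\psi=\frac1b\int_C\lambda(\psi_p)\,dp.\tag{7}
$$
Summing over components shows that (7) also holds for disconnected $C$.

By Proposition 3, $\mu_T(\psi_p)\to\kappa\lambda(\psi_p)$ for every $p$. By (4),
$$
\mu_T(\psi_p)\le\mu_T(2B_p)\le 2^\delta K\omega_{n-1}
$$
for all $p$ and all $T\ge1$. Since $C$ has finite volume, (7) with $\psi=1$ shows that $P(t)$ is finite. Dominated convergence in (7) proves the theorem. ∎

**Orbifolds.** Sections 3 and 4 are unchanged if $\Gamma$ has torsion, since $\Gamma$ still acts freely on $X$ off a null set. Let $\Delta\le\Gamma$ preserve $Y$ and act on it with finite covolume and with kernel of order $q$.

Let $\chi(y)=1/\#\operatorname{Stab}_\Delta(y)$ on a Borel set of orbit representatives in $Y$, and let $\chi=0$ elsewhere. Then $\sum_{\gamma\in\Delta}\chi(\gamma y)=1$ and $\int_Y\chi=\operatorname{Vol}(\Delta\backslash Y)/q$. Formula (6) becomes
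$$
\iint\chi(y)\,\psi_p(w)\,dp\,dm(w)=\iint\chi(p)\,\psi_p(w)\,dp\,dm(w).
$$
To see this, insert $\sum_\gamma\chi(\gamma p)=1$ on the left and change variables by $\gamma$.

For $\psi=1$ and $m=\mu_T$, the left side is $bT^{-\delta}$ times the number of $\Delta$-orbits of $w\in W\setminus V$ with $\rho\le T$, each weighted by $1/\#\operatorname{Stab}_\Delta(w)$. Dominated convergence on the right gives the asymptotic of Theorem B for this weighted count, with $\operatorname{Vol}(C)=\operatorname{Vol}(\Delta\backslash Y)/q$. This is [PP1, Corollary 4.9], where the volume of $\Delta\backslash Y$ must be read as including the factor $1/q$.

## 6. Proof of Theorem A

Lift $\varphi$ to a bounded, uniformly continuous, $\Gamma$-invariant function on $T^1X$. For each proper totally geodesic subspace $Y$, points included, define $f_t^Y\in L^\infty(L,\lambda)$ in polar coordinates by
$$
f^Y_t(w)=\varphi\big(g^{\,t+\log\rho}\,v\big).
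$$
By (2), $g^{\log\rho}v$ is an inward normal of $\partial H_w$, whatever $Y$ is. Two inward normals of one horosphere approach each other under the flow: in the upper half-space they are upward vertical vectors at the same height. Hence, for any $Y$ and $Y'$,
$$
f_t^Y-f_t^{Y'}\to0\quad\text{boundedly and almost everywhere as }t\to+\infty.\tag{8}
$$

Fix $o\in X$. Any sequence $t_j\to+\infty$ has a subsequence along which $f^{\{o\}}_{t_j}$ has a weak-$*$ limit $f$. By (8), $f^Y_{t_j}\to f$ weak-$*$ for every $Y$. Since $f_t^{\{\gamma o\}}\circ\gamma=f_t^{\{o\}}$ for $\gamma\in\Gamma$, the limit $f$ is $\Gamma$-invariant. By Lemma 1 it is a constant $c$.

Let $\psi\in L^1(Y\times S_Y)$. Test $f^Y_{t_j}$ against the integrable function $\psi(v)\,(\varepsilon\delta\rho^\delta)^{-1}\mathbf 1_{[1,e^\varepsilon]}(\rho)$. By (3), with $s=\log\rho$,
$$
\int\psi(v)\ \frac1\varepsilon\int_0^\varepsilon\varphi(g^{t_j+s}v)\,ds\ dv\longrightarrow c\int\psi .
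$$
As $\varepsilon\to0$, the inner average tends to $\varphi(g^{t_j}v)$ uniformly in $j$ and $v$. Therefore
$$
\int\psi(v)\,\varphi(g^{t_j}v)\,dv\longrightarrow c\int\psi.\tag{9}
$$

To find $c$, take $Y=\{x\}$ and $\psi=1$ in (9), and integrate over $x\in M$. By invariance of Liouville measure, the left side integrates to $\int_{T^1M}\varphi$ for every $j$. Dominated convergence gives
$$
c=\frac1{\operatorname{Vol}(T^1M)}\int_{T^1M}\varphi .
$$
This value does not depend on the subsequence, so (9) holds as $t\to+\infty$.

Taking $\psi$ to vanish outside a fundamental domain for $\Delta$ proves the first assertion for connected $C=\Delta\backslash Y$. The general case follows by summing over components, since each integral is bounded by $\|\varphi\|_\infty$ times the $L^1$ norm of $\psi$ on that component.

Finally, the stabiliser of $Y$ in $G$ is transitive on $Y\times S_Y$ and commutes with the flow. So for $t>0$, the Riemannian measures of $g^t\Sigma$ and $\Sigma(t)$ pull back to constant multiples of $dv$ on $\Sigma$, with constants depending only on $n$, $k$ and $t$. The second assertion is therefore the case $\psi=\mathbf 1_\Sigma$. For $\Sigma(t)$, take $\varphi$ to depend only on the base point. ∎

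## References

[AH] F. Arana-Herrera, *Counting problems from the viewpoint of ergodic theory: from primitive integer points to simple closed curves*, arXiv:2202.04156.

[Co] Y. Coudène, *On invariant distributions and mixing*, Ergodic Theory Dynam. Systems 27 (2007).

[DRS] W. Duke, Z. Rudnick, P. Sarnak, *Density of integer points on affine homogeneous varieties*, Duke Math. J. 71 (1993).

[EM] A. Eskin, C. McMullen, *Mixing, counting, and equidistribution in Lie groups*, Duke Math. J. 71 (1993).

[EP] D. B. A. Epstein, R. C. Penner, *Euclidean decompositions of noncompact hyperbolic manifolds*, J. Differential Geom. 27 (1988).

[Mi] M. Mirzakhani, *Growth of the number of simple closed geodesics on hyperbolic surfaces*, Ann. of Math. 168 (2008).

[Mo] C. C. Moore, *Ergodicity of flows on homogeneous spaces*, Amer. J. Math. 88 (1966).

[OS] H. Oh, N. Shah, *Equidistribution and counting for orbits of geometrically finite hyperbolic groups*, J. Amer. Math. Soc. 26 (2013); arXiv:1001.2096.

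[PP1] J. Parkkonen, F. Paulin, *Équidistribution, comptage et approximation par irrationnels quadratiques*, J. Mod. Dyn. 6 (2012); arXiv preprint, April 2010.

[PP2] J. Parkkonen, F. Paulin, *Counting arcs in negative curvature*, arXiv:1203.0175.

[PP3] J. Parkkonen, F. Paulin, *Counting common perpendicular arcs in negative curvature*, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1305.1332.

[V1] W. A. Veech, *Teichmüller curves in moduli space, Eisenstein series and an application to triangular billiards*, Invent. Math. 97 (1989).

[V2] W. A. Veech, *Siegel measures*, Ann. of Math. 148 (1998).
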